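\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[1]{\langle #1\rangle}

\title[A short proof of optimal hypercontractivity on $\Z_n$]
{A Short Proof of Optimal Hypercontractivity and Log--Sobolev Inequalities
on Cyclic Groups $\Z_n$ for $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yao's theorem that the word-length semigroup on
$\Z_n$, $n\ge4$, has the optimal hypercontractive time
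$\frac12\log\frac{q-1}{p-1}$ and satisfies the Log--Sobolev inequality with
constant $2$. As in the proof of Xie and Zhang, the problem is reduced to a bound
for a third moment. We obtain this bound for all $n\ge4$ at once, by covering a
triangle of frequencies with three copies of one rectangle and applying
$2yz\le y^2+z^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\E$ for the average over the cyclic group $\Z_n=\{0,1,\dots,n-1\}$, and
take all norms and inner products with respect to $\E$. The characters
$\chi_k(x)=e^{2\pi ikx/n}$ and the word length $\psi_n(k)=\min(k,n-k)$ define an
operator $A$ and a Poisson-like semigroup $P_t=e^{-tA}$ by
\[
  A\chi_k=\psi_n(k)\chi_k,\qquad P_t\chi_k=e^{-t\psi_n(k)}\chi_k,
  \qquad 0\le k\le n-1.
\]
One asks for the first time at which $P_t$ becomes a contraction from $L_p$ to
$L_q$. The purpose of this note is to give a simple proof of the following
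answer, due to Yao~\cite{Yao26a}.

\begin{theorem}\label{Thm: HC}
Let $n\ge4$, $1<p\le q<\infty$ and $t\ge0$. Then
\[
  \norm{P_tf}_q\le\norm{f}_p\ \text{ for all } f:\Z_n\to\mathbb{C}
  \quad\Longleftrightarrow\quad
  t\ge\frac12\log\frac{q-1}{p-1}.
\]
\end{theorem}

On $\Z_2$ the same statement is Bonami's two-point inequality~\cite{Bon70}. On
$\Z_3$ it is false, and the correct times were found by Cao, Fan, Han, Qiu and
Wang~\cite{CFHQW26}. Theorem~\ref{Thm: HC} was preceded by these partial results:
\begin{itemize}
  \item $n=4$, by Beckner, Janson and Jerison~\cite{BJJ83};
  \item $n=5$, with $p=2$ and $q$ an even integer, by Andersson~\cite{And02};
  \item $n\ge6$, with $p=2$ and $q$ an even integer ($q\le n$ if $n$ is odd), by
        Junge, Palazuelos, Parcet and Perrin~\cite{JPPP17};
  \item $n=2^k$ and $n=3\cdot2^k$ with $k\ge1$, by Yao~\cite{Yao25}.
\end{itemize}
The analogue for the Poisson semigroup on the circle is a theorem of
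Weissler~\cite{Wei80}.

By the method of Gross~\cite{Gro75}, Theorem~\ref{Thm: HC} follows from a
Log--Sobolev inequality (LSI). For $g\ge0$ put
$\Ent(g)=\E(g\log g)-\E g\log\E g$, where $0\log0=0$.

\begin{theorem}\label{Thm: LSI}
Let $n\ge4$. Every $f:\Z_n\to[0,\infty)$ satisfies
\begin{equation}\label{Ineq: LSI}
  \Ent(f^2)\le2\inner{f,Af},
\end{equation}
and $2$ cannot be replaced by a smaller constant.
\end{theorem}

Yao's proof of Theorem~\ref{Thm: LSI} in~\cite{Yao26a} passes through the
Karush--Kuhn--Tucker conditions to a polynomial inequality with trigonometric
coefficients, which is verified separately for $n=5$, for odd $n\ge7$ and for
even $n$. Another proof, by semigroup interpolation, is contained in his work on
crossed products~\cite{Yao26b}. The simplest proof known to us, and the closest
to ours, is the independent one of Xie and Zhang~\cite{XZ26}. They use the cubic
majorant of $t^2\log t$, introduced by Frank and Ivanisvili~\cite{FI26} for the
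simple random walk, to reduce \eqref{Ineq: LSI} to a bound for $\E u^3$ when
$\E u=0$. Most of their proof is devoted to this bound. They give one argument for
odd $n$ and another for even $n$. Each estimates the frequency relations $i+j=k$
and $i+j+k=n$ by weighted Cauchy--Schwarz inequalities, and each has an
exceptional term, at the frequency $1$ or $n/2$ respectively.

We keep the reduction of \cite{FI26,XZ26}. Our contribution is the proof of the
third-moment bound. When frequencies are represented in $\{1,\dots,n-1\}$, the
only relation to consider is $a+b+c=n$. Its solutions form a triangle, which is
covered by the three cyclic rotations of a single \textbf{rectangle}, and the
number of points of this rectangle on the line $a+b=k$ is at most $\psi_n(k)-1$.
The bound then follows from $2yz\le y^2+z^2$. There is no distinction of parity
and no exceptional frequency or value of $n$. Trading cubic terms for quadratic
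and quartic ones and counting representations are devices already used
in~\cite{Yao26a,XZ26}. In particular, on the circle Xie and Zhang use the fact
that $k$ is a sum of two positive integers in $k-1$ ways. The rectangle makes the
corresponding count on $\Z_n$ just as easy.

Section~\ref{Sec: Prelim} fixes notation and recalls Gross's argument.
Section~\ref{Sec: Reduction} deduces both theorems from the third-moment bound,
which is proved in Section~\ref{Sec: Key lemma}. The proofs do not rely on any of
the results cited above.

\section{Preliminary results and definitions}\label{Sec: Prelim}

Throughout, $m=\lfloor n/2\rfloor$. The Fourier coefficients of
$f=\sum_k\hat f(k)\chi_k$ are $\hat f(k)=\E(f\overline{\chi_k})$, and Parseval's
identity gives
\[
  \norm{f}_2^2=\sum_{k=0}^{n-1}\abs{\hat f(k)}^2,\qquad
  \inner{f,Af}=\sum_{k=0}^{n-1}\psi_n(k)\abs{\hat f(k)}^2.
\]
If $f$ is real, then $\abs{\hat f(n-k)}=\abs{\hat f(k)}$ for $1\le k\le n-1$.

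The next lemma is Gross's theorem~\cite{Gro75} for our semigroup; see
also~\cite{DS96} for finite Markov chains, and \cite[Appendix~B]{JPPP17} or
\cite{XZ26} for the Markov property of $P_t$. We include the standard proof only
for completeness.

\begin{lemma}\label{Lem: Gross}
If \eqref{Ineq: LSI} holds for all $f\ge0$, then $\norm{P_tf}_q\le\norm{f}_p$ for
all $f:\Z_n\to\mathbb{C}$ whenever $1<p\le q<\infty$ and
$t\ge\frac12\log\frac{q-1}{p-1}$.
\end{lemma}

\begin{proof}
Exactly $m-\psi_n(k)$ pairs $(i,j)\in\{1,\dots,m\}^2$ satisfy
$i-j\equiv k \pmod n$. So the off-diagonal entries of the matrix of $A$ are
\[
  A(x,y)=\frac1n\sum_{k=0}^{n-1}\psi_n(k)\chi_k(x-y)
        =-\frac1n\Bigl|\sum_{j=1}^m\chi_j(x-y)\Bigr|^2\le0.
\]
As $A1=0$, the semigroup $P_t$ is Markov, and for real $g,h$,
\[
  \inner{g,Ah}=\frac1{2n}\sum_{x\ne y}\abs{A(x,y)}\,(g(x)-g(y))(h(x)-h(y)).
\]
For $g>0$ and $r>1$, the Cauchy--Schwarz inequality applied to
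$\int_{g(y)}^{g(x)}s^{r/2-1}\,ds$ now gives the Stroock--Varopoulos inequality
$\frac{4(r-1)}{r^2}\inner{g^{r/2},Ag^{r/2}}\le\inner{g^{r-1},Ag}$.

Since $\abs{P_tf}\le P_t\abs{f}$, we may assume by continuity that $f>0$. Put
$g=P_tf$ and $r=r(t)=1+(p-1)e^{2t}$. By the last inequality and \eqref{Ineq: LSI}
for $g^{r/2}$,
\[
  \E(g^r)\,\frac{d}{dt}\log\norm{g}_r
  =\frac{2(r-1)}{r^2}\Ent(g^r)-\inner{g^{r-1},Ag}\le0.
\]
Hence $\norm{P_tf}_q\le\norm{P_tf}_{r(t)}\le\norm{f}_p$ as soon as $r(t)\ge q$.
\end{proof}

\section{Reduction to a third-moment inequality}\label{Sec: Reduction}

The following reduction is that of Xie and Zhang~\cite[Section~2]{XZ26}, and its
first step is the majorant of Frank and Ivanisvili~\cite{FI26}.

\begin{proposition}\label{Prop: Reduction}
Let $f\ge0$ with $\norm{f}_2=1$, and let $u=f-\E f$. Then
\[
  \Ent(f^2)\le2\norm{u}_2^2-\frac12\norm{u}_2^4+\frac23\E u^3.
\]
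\end{proposition}

\begin{proof}
The fourth derivative of $2t^2\log t$ is $-4/t^2<0$, so this function lies below
its cubic Taylor polynomial at $1$:
\[
  2t^2\log t\le\frac23t^3+t^2-2t+\frac13,\qquad t\ge0.
\]
Put $\alpha=\E f>0$ and $s=\norm{u}_2^2=1-\alpha^2$. Then
$\E f^3=3\alpha-2\alpha^3+\E u^3$, so taking $t=f(x)$ and averaging gives
\[
  \Ent(f^2)\le\frac43(1-\alpha^3)+\frac23\E u^3.
\]
Finally, $\alpha^3=(1-s)^{3/2}\ge1-\frac32s+\frac38s^2$, because the third
derivative of $(1-s)^{3/2}$ is positive on $[0,1)$.
\end{proof}

It remains to control $\E u^3$. We prove the following lemma in
Section~\ref{Sec: Key lemma}.

\begin{lemma}\label{Lem: Third moment}
Let $n\ge4$, and let $u:\Z_n\to\mathbb{R}$ have mean zero. Then
\[
  \E u^3\le\frac34\norm{u}_2^4+3\bigl(\inner{u,Au}-\norm{u}_2^2\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{Thm: LSI} and~\ref{Thm: HC}]
Both sides of \eqref{Ineq: LSI} are homogeneous of degree two, so we may assume
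$\norm{f}_2=1$. With $u=f-\E f$, Proposition~\ref{Prop: Reduction} and
Lemma~\ref{Lem: Third moment} give
\[
  \Ent(f^2)\le2\inner{u,Au}=2\inner{f,Af}.
\]
This is \eqref{Ineq: LSI}, and Lemma~\ref{Lem: Gross} yields the implication
$\Leftarrow$ in Theorem~\ref{Thm: HC}.

For sharpness, let $v(x)=\cos(2\pi x/n)$, so that $\E v=0$ and $Av=v$. Put
$f=1+\varepsilon v$ and let $\varepsilon\to0$. Then
$\inner{f,Af}=\varepsilon^2\norm{v}_2^2$, while
\[
  \Ent(f^2)=2\varepsilon^2\norm{v}_2^2+O(\varepsilon^3),\qquad
  \norm{f}_r=1+\frac{r-1}2\varepsilon^2\norm{v}_2^2+O(\varepsilon^3)
\]
for each $r>1$. The first expansion shows that the constant $2$ is optimal. Since
$P_tf=1+\varepsilon e^{-t}v$, the second shows that
$\norm{P_tf}_q\le\norm{f}_p$ forces $(q-1)e^{-2t}\le p-1$.
\end{proof}

\section{Proof of Lemma~\ref{Lem: Third moment} for
\texorpdfstring{$\Z_n$ with $n\ge4$}{Zn with n at least 4}}\label{Sec: Key lemma}

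Recall that $m=\lfloor n/2\rfloor$. Consider the triangle and the rectangle
\begin{align*}
  T&=\{(a,b,c)\in\Z^3: a,b,c>0,\ a+b+c=n\},\\
  R&=\{(a,b)\in\Z^2: 0<a<m,\ 0<b<n-m\}.
\end{align*}
Every $(a,b)\in R$ satisfies $a,b<n/2$.

\begin{lemma}\label{Lem: Rectangle}
Let $n\ge4$.
\begin{enumerate}
  \item If $(a,b,c)\in T$, then at least one of $(a,b)$, $(b,c)$, $(c,a)$ lies
        in $R$.
  \item For $1\le k\le n-1$, at most $\psi_n(k)-1$ points $(a,b)\in R$ satisfy
        $a+b=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rotate the triple so that $a$ is a smallest entry. As $m\ge2$, we have
$3a\le n\le2m+1<3m$, so $a<m$. If $b<n-m$, then $(a,b)\in R$. Otherwise
$c+a\le m$, and $(c,a)\in R$.

(2) The positive integers $a$ and $b$ have sum $k$, which leaves at most $k-1$
choices. The positive integers $m-a$ and $n-m-b$ have sum $n-k$, which leaves at
most $n-k-1$ choices.
\end{proof}

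\begin{proof}[Proof of Lemma~\ref{Lem: Third moment}]
Put $x_k=\abs{\hat u(k)}$ for $1\le k\le n-1$, so that $x_{n-k}=x_k$. Since
$\hat u(0)=0$, the moment $\E u^3$ is the sum of $\hat u(a)\hat u(b)\hat u(c)$
over all $a,b,c\in\{1,\dots,n-1\}$ with $a+b+c=n$ or $a+b+c=2n$. The map
$(a,b,c)\mapsto(n-a,n-b,n-c)$ exchanges these two sets of triples and preserves
$x_ax_bx_c$. Therefore
\begin{equation}\label{Ineq: Chain}
  \E u^3\le2\sum_{(a,b,c)\in T}x_ax_bx_c
  \le6\sum_{(a,b)\in R}x_ax_bx_{a+b}
  \le3\sum_{(a,b)\in R}\bigl(x_a^2x_b^2+x_{a+b}^2\bigr).
\end{equation}
The middle step uses Lemma~\ref{Lem: Rectangle}(1), the invariance of $x_ax_bx_c$
under rotation, and $x_c=x_{a+b}$ on $T$. Because $a,b<n/2$ on $R$,
\[
  \sum_{(a,b)\in R}x_a^2x_b^2\le\Bigl(\sum_{0<k<n/2}x_k^2\Bigr)^2
  \le\frac14\norm{u}_2^4.
\]
By Lemma~\ref{Lem: Rectangle}(2),
\[
  \sum_{(a,b)\in R}x_{a+b}^2\le\sum_{k=1}^{n-1}(\psi_n(k)-1)x_k^2
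  =\inner{u,Au}-\norm{u}_2^2.
\]
Inserting these two bounds in \eqref{Ineq: Chain} finishes the proof.
\end{proof}

\begin{remark}
The hypothesis $n\ge4$ enters only in Lemma~\ref{Lem: Rectangle}(1). For $n=3$
the rectangle is empty, and the triple $(1,1,1)$ is not covered. Also, applying
Lemma~\ref{Lem: Third moment} to $\pm\lambda u$ and optimizing over $\lambda>0$
gives
\[
  \abs{\E u^3}\le3\norm{u}_2^2\bigl(\inner{u,Au}-\norm{u}_2^2\bigr)^{1/2},
\]
which is the form in which the estimate appears in~\cite{XZ26}.
\end{remark}

\end{document}
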